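# Dynamical degrees of monomial maps by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Favre–Wulcan proved that the $k$-th dynamical degree of a dominant monomial map is the product of the $k$ largest moduli of the eigenvalues of its matrix. We give a half-page proof that uses no toric geometry and no mixed volumes. On $(\mathbb P^1)^n$, each matrix entry of the pullback on cohomology is the topological degree of an auxiliary monomial map, and hence the absolute value of a determinant. A short application of Fatou's lemma transfers the result to every other model, so the birational invariance of dynamical degrees need not be quoted either.

## 1. Introduction

### The theorem

Let $T=(\mathbb C^*)^n$. An $n\times n$ integer matrix $A=(a_{ij})$ with rows $a_1,\dots,a_n$ defines the *monomial map*
$$
f_A:T\to T,\qquad f_A(x)=(x^{a_1},\dots,x^{a_n}),\qquad x^{a_i}=\prod_j x_j^{a_{ij}} .
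$$
We have $f_A^\ell=f_{A^\ell}$, and $f_A$ is dominant exactly when $\det A\neq0$.

A *model* is a smooth complex projective variety $X$ together with a birational map to $T$. Examples are $\mathbb P^n$, $(\mathbb P^1)^n$, and all smooth projective toric varieties of dimension $n$. Allowing compact Kähler models adds nothing, since a compact Kähler manifold bimeromorphic to a projective variety is projective [Mo]. We regard a dominant $f_A$ as a rational self-map of $X$.

A dominant rational map $f:X\dashrightarrow X$ acts on $H^{k,k}(X;\mathbb R)$ by $f^*=\pi_{1*}\pi_2^*$. Here $\pi_1,\pi_2:\Gamma\to X$ are the projections from a desingularization of the graph of $f$. The *$k$-th dynamical degree* is
$$
\lambda_k(f)=\lim_{\ell\to\infty}\|(f^\ell)^*\|^{1/\ell},
$$
where $\|\cdot\|$ is any norm on the endomorphisms of $H^{k,k}(X;\mathbb R)$.

**Theorem** (Lin [L], Favre–Wulcan [FW]). *Suppose $\det A\ne0$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A$, counted with multiplicity and ordered so that $|\mu_1|\ge\dots\ge|\mu_n|$. Then, on every model and for every $1\le k\le n$, the limit defining $\lambda_k(f_A)$ exists and*
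$$
\lambda_k(f_A)=|\mu_1\cdots\mu_k| .
$$

### Earlier proofs

Hasselblatt and Propp [HP] proved the case $k=1$ and asked about general $k$. There are three main proofs of the general case.

1. **Lin** [L] shows that on $(\mathbb P^1)^n$ the entries of $f_A^*$ are the absolute values of the $k\times k$ minors of $A$. He uses a refinement of the fan, Minkowski weights, the Fulton–Sturmfels pullback and product formulas, and two lemmas on minors and lattice indices.

2. **Favre and Wulcan** [FW] use toric geometry to write the degrees on $\mathbb P^n$ as mixed volumes of polytopes. They estimate these by the Cauchy–Crofton formula of integral geometry.

3. **Lin and Wulcan** [LW, §3] rederive and extend Lin's formula by pairing complementary products of divisor classes. They resolve the map by refining the fan and identify the polytopes of the pulled-back divisors as segments. They then quote the theorem of Bernstein–Kushnirenko type that equates toric intersection numbers with mixed volumes, and compute the mixed volume of the segments. This gives the shortest earlier proof that I know.

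The first and third proofs reach other models through the birational invariance of dynamical degrees, due to Dinh and Sibony [DS]. Bedford's survey [Be, §7] considers evaluating the defining integrals directly on $\mathbb P^n$, remarks that this "seems not to be so simple to carry out", and quotes Lin's formula instead.

### What is new

The contribution is the proof. On $(\mathbb P^1)^n$ the defining integrals can be evaluated directly, because of the following observation.

> The $(I,J)$ entry of $f_A^*$ is the topological degree of the map obtained by listing the components of $f_A$ indexed by $I$, followed by the coordinates $x_j$ with $j\notin J$. This map is again monomial.

One change of variables therefore replaces all the toric and convex geometry above. Compared with [LW], we need no fans, no toric resolution, no correspondence between divisors and polytopes, and no mixed-volume theorem. Besides the definition of $f^*$ and linear algebra, the proof in Section 2 uses three facts:

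- the Künneth formula for $(\mathbb P^1)^n$;
- the index formula $[\mathbb Z^n:B\mathbb Z^n]=|\det B|$ for a nonsingular integer matrix $B$;
- Gelfand's formula, which says that $\|M^\ell\|^{1/\ell}$ tends to the spectral radius of a square matrix $M$.

If birational invariance is granted, as it is in [L], then Section 2 is the entire proof. Section 3 proves that invariance, so that no result about dynamical degrees is assumed.

The choice of $(\mathbb P^1)^n$, the statement of formula (2) below, and the final step with exterior powers are Lin's. Reading off the entries by pairing with complementary classes is as in [L, LW]. Lemma 1 is classical: it is the elementary binomial case of Bernstein's root count (see [HS]). The related fact that degrees of subtori are given by minors is familiar in transcendence theory (see [BP]). I do not know of an earlier proof of the Theorem from Lemma 1 alone.

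## 2. The proof

We first unwind the definition of $f^*$. Let $f$ be a dominant rational self-map of a model $X$. Let $\alpha,\beta$ be smooth closed real forms on $X$ of bidegrees $(k,k)$ and $(n-k,n-k)$. Writing a dot for the Poincaré pairing, we have
$$
f^*[\alpha]\cdot[\beta]=\int_\Gamma\pi_2^*\alpha\wedge\pi_1^*\beta=\int_U f^*\alpha\wedge\beta \tag{1}
$$
for any nonempty Zariski open set $U\subset X$ on which $f$ is holomorphic. The first equality is the definition of $\pi_{1*}$. The second holds because $\pi_1$ is an isomorphism outside proper subvarieties, and these have measure zero.

**Lemma 1.** *For every $n\times n$ integer matrix $B$ and every integrable form $\Omega$ of top degree on $T$,*
$$
\int_T f_B^*\Omega=|\det B|\int_T\Omega .
$$

*Proof.* The substitution $x_j=e^{2\pi i z_j}$ identifies $T$ with $\mathbb C^n/\mathbb Z^n$, and $f_B$ with the map $z\mapsto Bz$. If $\det B=0$, the Jacobian vanishes identically, so $f_B^*\Omega=0$. Otherwise $f_B$ is a holomorphic covering, and its fibres are the cosets of $B^{-1}\mathbb Z^n/\mathbb Z^n\cong\mathbb Z^n/B\mathbb Z^n$. It therefore has $|\det B|$ sheets. ∎

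**Proof of the Theorem for $X=(\mathbb P^1)^n$.** Fix a smooth area form $\omega$ of total mass $1$ on $\mathbb P^1$. For $I\subset\{1,\dots,n\}$ put
$$
\omega_I=\bigwedge_{i\in I}x_i^*\omega,\qquad\qquad \Omega=\omega_{\{1,\dots,n\}} .
$$
The order of the factors is irrelevant, since $2$-forms commute. Note that $\int_T\Omega=1$.

Let $I,J$ range over the $k$-element subsets of $\{1,\dots,n\}$. By the Künneth formula, the classes $[\omega_I]$ form a basis of $H^{2k}(X;\mathbb R)=H^{k,k}(X;\mathbb R)$. Also $[\omega_I]\cdot[\omega_{J^c}]=\delta_{IJ}$. So, by (1), the coefficient of $[\omega_J]$ in $f_A^*[\omega_I]$ is $\int_T f_A^*\omega_I\wedge\omega_{J^c}$.

Let $B$ be the $n\times n$ matrix whose rows are the $a_i$ with $i\in I$, followed by the unit vectors $e_j$ with $j\notin J$. On $T$ we have
$$
f_A^*\omega_I\wedge\omega_{J^c}
=\bigwedge_{i\in I}(x^{a_i})^*\omega\ \wedge\ \bigwedge_{j\notin J}x_j^*\omega
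=f_B^*\Omega .
$$
By Lemma 1, the integral of this form is $|\det B|$. Expanding along the unit rows gives $|\det B|=|\det A_{I,J}|$, where $A_{I,J}$ is the submatrix of $A$ with rows $I$ and columns $J$. Hence
$$
f_A^*[\omega_I]=\sum_{J}|\det A_{I,J}|\,[\omega_J]. \tag{2}
$$

The minors $\det A_{I,J}$ are the entries of $\wedge^kA$. Take the norm of a matrix to be the largest modulus of its entries. Then (2), applied to $A^\ell$, gives
$$
\|(f_A^\ell)^*\|=\|{\wedge^k}(A^\ell)\|=\|(\wedge^kA)^\ell\| .
$$
By Gelfand's formula, the $\ell$-th root of this number tends to the spectral radius of $\wedge^kA$. Triangularizing $A$ over $\mathbb C$ shows that the eigenvalues of $\wedge^kA$ are the products $\prod_{i\in I}\mu_i$. The spectral radius is therefore $|\mu_1\cdots\mu_k|$. ∎

## 3. Passing to other models

The next lemma is known; see [DS], and [D] for an algebraic treatment. The proof below combines the usual comparison between norms and degrees with a standard smoothing device from pluripotential theory.

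**Lemma 2.** *Let $\phi:X\dashrightarrow Y$ be a birational map between models, and fix $k$ and the norms. There is a constant $C$ such that $\|g^*\|\le C\|f^*\|$ on $H^{k,k}$ whenever $f:X\dashrightarrow X$ is a dominant rational map and $g=\phi\circ f\circ\phi^{-1}$.*

*Proof.* Embed $X$ and $Y$ in projective spaces with homogeneous coordinates $z$ and $w$. Let $\omega_X=i\partial\bar\partial\log|z|^2$ and $\omega_Y=i\partial\bar\partial\log|w|^2$ be the restricted Fubini–Study forms. Put
$$
\delta(g)=\int g^*\omega_Y^k\wedge\omega_Y^{n-k},
$$
where the integral is over a Zariski open set as in (1). We show that $\|g^*\|\le C_1\delta(g)$ and $\delta(g)\le C_2\|f^*\|$, with constants independent of $f$.

*First inequality.* By Poincaré duality and (1), the entries of $g^*$ in a fixed basis are integrals $\int g^*\alpha\wedge\beta$. The forms $\alpha,\beta$ come from a fixed finite list of smooth forms on $Y$, of bidegrees $(k,k)$ and $(n-k,n-k)$.

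Let $y$ be a point where $g$ is holomorphic. By the singular value decomposition, there are unitary frames at $y$ and $g(y)$ in which $dg$ is diagonal, with entries $s_1,\dots,s_n\ge0$. Write $s_I=\prod_{i\in I}s_i$ for $|I|=k$, and $dV=\omega_Y^n/n!$. At $y$ we have
$$
g^*\alpha\wedge\beta=\sum_{I,J}c_{IJ}\,s_Is_J\,dV,
\qquad
g^*\omega_Y^k\wedge\omega_Y^{n-k}=k!\,(n-k)!\sum_I s_I^2\,dV .
$$
Up to a fixed factor, $c_{IJ}$ is a coefficient of $\alpha$ at $g(y)$ times a coefficient of $\beta$ at $y$. Since $Y$ is compact and the frames are unitary, the $c_{IJ}$ are bounded independently of $g$ and $y$. Using $2s_Is_J\le s_I^2+s_J^2$ and integrating, we obtain $\|g^*\|\le C_1\delta(g)$.

*Second inequality.* Represent $\phi$ by a tuple $P=(P_0,\dots,P_N)$ of homogeneous polynomials in $z$ of a common degree $m$. For $\varepsilon>0$ set
$$
\theta_\varepsilon=i\partial\bar\partial\log\bigl(|P|^2+\varepsilon|z|^{2m}\bigr)
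=m\,\omega_X+i\partial\bar\partial\log\Bigl(\varepsilon+\frac{|P|^2}{|z|^{2m}}\Bigr).
$$
In the first expression we take the logarithm of a sum of squared moduli of polynomials with no common zero in projective space. So $\theta_\varepsilon$ is smooth and semipositive on $X$. The second expression shows that $[\theta_\varepsilon]=m[\omega_X]$. As $\varepsilon\to0$, the form $\theta_\varepsilon$ tends to $\theta_0=\phi^*\omega_Y$ at every point where $P\ne0$.

Since $f$ is dominant, there is a nonempty Zariski open set $U\subset X$ on which $\phi$ is an open embedding, $f$ is holomorphic, $P\neq0$, and $P\circ f\ne0$. On $U$ the forms $f^*\theta_\varepsilon^k\wedge\theta_\varepsilon^{n-k}$ are nonnegative, being products of semipositive $(1,1)$-forms. Fatou's lemma and (1) give
$$
\delta(g)=\int_U f^*\theta_0^k\wedge\theta_0^{n-k}
\le\liminf_{\varepsilon\to0}\int_U f^*\theta_\varepsilon^k\wedge\theta_\varepsilon^{n-k}
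=m^n\,f^*[\omega_X^k]\cdot[\omega_X^{n-k}]
\le C_2\|f^*\| .
$$
This proves the lemma. ∎

**Proof of the Theorem for an arbitrary model $X$.** Apply Lemma 2 to the birational map between $X$ and $(\mathbb P^1)^n$, and to its inverse. Together with (2), this gives a constant $C\geq 1$, independent of the nonsingular matrix $A$, such that on $H^{k,k}(X;\mathbb R)$
$$
C^{-1}\|{\wedge^k}A\|\le\|f_A^*\|\le C\,\|{\wedge^k}A\| . \tag{3}
$$
Replace $A$ by $A^\ell$ and take $\ell$-th roots. By the last step of Section 2, both outer terms tend to $|\mu_1\cdots\mu_k|$. ∎

For $X=\mathbb P^n$, the map $f_A^*$ is multiplication by the $k$-th degree $\deg_k f_A$. So (3) also recovers the finer result [FW, Theorem A], likewise obtained in [L], that $\deg_k(f_A^\ell)$ lies between two positive constant multiples of $\|{\wedge^k}A^\ell\|$.
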